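\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=3cm,vmargin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Open sets of eigenvalues outside the essential spectrum of
Schr\"odinger and Jacobi operators with bounded complex potentials
\footnotetext{Mathematics Subject Classification (2020): 34L40, 47B36,
47A53, 34B20, 39A45.}
\footnotetext{Keywords: complex potentials; Jacobi matrices; essential
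spectrum; Weyl's theorem; Weyl function; uniform asymptotics.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Schr\"odinger operators with smooth bounded complex
potentials, and Jacobi operators with bounded complex diagonal, for
which a whole component of the complement of the essential spectrum
consists of eigenvalues. Thus Weyl's theorem fails for these operators,
already on the half-line. We also show that every holomorphic germ is
the germ of the Weyl function of such an operator. The proofs rest on
asymptotics, uniform in the spectral parameter, for a slowly modulated
periodic system whose exponents run along a logarithmic spiral.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $V$ be a bounded complex function on $\R_+$, and let $H$ be the
operator in $L^2(\R_+)$ defined by
\begin{equation}
\label{eq:H}
 Hy=-y''+Vy\,,\qquad y\in W^{2,2}(\R_+)\,,\quad y(0)=0\,.
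\end{equation}
Its discrete counterpart, for a bounded complex sequence $\{V_n\}$, is
the Jacobi operator $J$ in $l^2(\N)$ given by
\begin{equation}
\label{eq:J}
 (Jy)_n=y_{n-1}+V_ny_n+y_{n+1}\,,\qquad n\ge1\,,\quad y_0=0\,.
\end{equation}

The essential spectrum $\sigma_{ess}(H)$ is the set of those $z$ for
which $H-z$ is not Fredholm. Since $H^*$ is the complex conjugate of
$H$, the index of $H-z$ is zero outside this set. Hence there are two
possibilities for a connected component $\Omega$ of
$\C\setminus\sigma_{ess}(H)$. If $\Omega$ meets the resolvent set, then
the spectrum in $\Omega$ is a discrete set of eigenvalues of finite
algebraic multiplicity \cite[Thm.\,XVII.2.1]{GGK}. Otherwise every point
of $\Omega$ is an eigenvalue, and we say that $\Omega$ is \emph{filled}.
The same alternative holds for $J$ and for $-\Delta+V$ in $L^2(\R^d)$.

It is a basic question whether filled components exist. Of the five
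essential spectra in common use, the first four coincide for our
operators \cite[Chap.\,IX, Sec.\,1]{EE}. The fifth, which is the
complement of the discrete spectrum in the spectrum, agrees with them
exactly when no component is filled. The absence of filled components is
also necessary for Weyl's theorem in the sense of \cite{Coburn}. To the
best of our knowledge, the question has been open for (\ref{eq:H}), for
(\ref{eq:J}), and more generally for complex symmetric Jacobi matrices
with bounded entries.

In this paper we settle it. We prove that any compact subset of $\C$ lies
in a filled component for a suitable potential which is bounded together
with all its derivatives. This holds on the half-line and in $\R^d$ for
every $d\ge1$. Filled components also occur for $J$
(Theorem~\ref{thm:filled}). These assertions come from a more general
one: near a given value of the spectral parameter, the Cauchy data of the
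decaying solution can be prescribed as an arbitrary non-vanishing
holomorphic function (Theorem~\ref{thm:data}).

Let us compare this with what is known. No component is filled if $V$ is
real, or if the complement of the essential spectrum is connected. This
covers decaying potentials and decaying perturbations of complex periodic
ones \cite{RB,BK}. Decaying complex potentials can have infinitely many
non-real eigenvalues with complicated accumulation \cite{Pavlov,Bogli},
but these eigenvalues are isolated. For bounded complex Jacobi matrices
the resolvent set has been characterized through the behavior of the
solutions \cite{AKV,BK}; see also the survey \cite{Beck}. Those criteria
do not say whether each component contains a regular point.

For abstract operators filled components are easy to produce. The direct
sum of the unilateral shift and its adjoint is a complex symmetric
example, and general realization results can be found in
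\cite{Hansmann}. Such examples use two channels with opposite indices,
whereas a scalar equation of second order has one channel and index zero.
Closer to our setting is the tridiagonal sign matrix of \cite{CCL}, which
has a bounded generalized eigenvector at every point of the unit disc. A
filled component requires much more, namely square summable solutions
together with the Fredholm property.

The difficulty is the following. Outside the essential spectrum the
equation is hyperbolic, so distant values of the potential have an
exponentially small influence on the boundary values of the decaying
solution. Nevertheless these values must satisfy infinitely many exact
conditions. We proceed in five steps.
\begin{enumerate}
\item \textbf{Admissible cells}. We build the potential from cells which
depend on two complex parameters. The parameters control the
discriminant of the cell and its derivative in $z$ independently.
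\item \textbf{Riccati difference equation}. We let this derivative rotate
like $n^{i\kappa}$ with the number $n$ of the cell. A Riccati equation in
a complex half-plane then diagonalizes the system exactly, on a disc much
larger than the one where we need hyperbolicity.
\item \textbf{Expansion along a spiral}. The squares of the resulting
solutions resemble exponentials whose exponents fill a tight logarithmic
spiral. We split an arbitrary holomorphic function into pieces attached
to short arcs of this spiral.
\item \textbf{Resonant perturbations}. Each piece is produced, with
exponential accuracy, by a perturbation supported in one block of cells.
\item \textbf{Removal of the errors}. A fixed point argument gives a
solution which has the prescribed initial data and decays for all $z$ in
a disc.
\end{enumerate}
The idea behind step 3 is classical. It goes back to P\'olya's integral
representation \cite[Chap.\,5]{Boas} and Leont'ev's series of
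exponentials \cite{Leontev}. The use of resonant perturbations to create
an eigenvalue goes back to \cite{NW}.

Section~\ref{sec:prelim} contains step 1 and two auxiliary facts.
Section~\ref{sec:formal} motivates the construction. Step 2 occupies
Section~\ref{sec:riccati}, steps 3 and 4 Section~\ref{sec:resonant}, and
step 5 Section~\ref{sec:decay}. The spectral results are stated and
proved in Section~\ref{sec:filled}. The computations for the concrete
cells are collected in the Appendix.

\section{Preliminaries}
\label{sec:prelim}
We fix the notation, describe the transfer matrices to which the method
applies, and prove two elementary lemmas.

\begin{notation}
\begin{enumerate}
\item We put
\[
 \omega=e^{i\pi/3}\,,\qquad \mu=\omega^2\,,\qquad \kappa=10^7\,,\qquad
 \eta=\frac1{2\kappa^2}\,,\qquad
 \lambda(\xi)=\frac{\xi^{1+i\kappa}}{1+i\kappa}\,.
\]
Powers take their principal values in $\HH=\{t:\re t>0\}$. No attempt is
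made to optimize numerical constants.
\item $H^\infty(\HH)$ is the space of bounded holomorphic functions in
$\HH$, and $C_b^\infty$ the space of functions that are bounded together
with all their derivatives. We write $e_1=(1,0)$ and
\[
 L(f)=\begin{pmatrix}1&0\\ f&1\end{pmatrix}\,,\qquad
 |\varphi|_{40}=\max_{|\zeta|\le40}|\varphi(\zeta)|\,.
\]
\item The construction has a large parameter $\xi_0$ and a small
parameter $h$. Unless we say otherwise, \emph{the constants $C$ and those
implied by $O(\cdot)$ depend neither on $\xi_0$ nor on $h$}. They are
also uniform in the spectral parameter and in all indices.
\end{enumerate}
\end{notation}

Let $A(p,z)$, $p=(p_1,p_2)$, be a function with values in $SL(2,\C)$ which
is holomorphic near a point $(p^0,0)\in\C^2\times\C$. Put
$\mathcal D=\tr A$. We call $A$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\mathcal D(p^0,0)=1$ and $\partial_z\mathcal D(p^0,0)=0$;
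\item[(A2)] the map
$p\mapsto(\mathcal D(p,0),\partial_z\mathcal D(p,0))$ has non-zero
Jacobian at $p^0$;
\item[(A3)] at $(p^0,0)$, the matrices $A$ and $A^{-1}\partial_{p_1}A$
have no common eigenvector.
\end{itemize}
The Appendix gives admissible transfer matrices for both (\ref{eq:H})
and (\ref{eq:J}). By (A1), the eigenvalues of $A(p^0,0)$ are
$\omega^{\pm1}$. In Sections~\ref{sec:riccati}--\ref{sec:decay} we choose
the basis of $\C^2$ so that
\[
 A(p^0,0)=\diag(\omega,\omega^{-1})\,.
\]
Then (A3) implies $(A^{-1}\partial_{p_1}A)_{21}\ne0$ at $(p^0,0)$.

\begin{lemma}
\label{lem:fredholm}
Let $V^0$ and $V$ be bounded, with $V-V^0\to0$ at infinity. Suppose that
$-y''+V^0y=zy$ has linearly independent solutions $y^\pm$ such that, for
some $c>0$,
\begin{equation}
\label{eq:dichotomy}
 |y^+(x)y^-(x')|\le Ce^{-c(x-x')}\,,\qquad x\ge x'\ge0\,.
\end{equation}
Then $y\mapsto-y''+(V-z)y$ is a Fredholm map of index one from
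$W^{2,2}(\R_+)$ to $L^2(\R_+)$, with one-dimensional kernel. In
particular, $H-z$ is Fredholm of index zero. The same holds for the
difference expression in (\ref{eq:J}), acting from $l^2(\N\cup\{0\})$ to
$l^2(\N)$.
\end{lemma}
\begin{proof}
The Wronskian of two solutions in $W^{2,2}$ is constant and integrable,
hence zero. So the kernel has dimension at most one for any bounded
potential. Let $V=V^0$. The function $y^+$ lies in the kernel. By
(\ref{eq:dichotomy}), the integral kernel
$y^+(\max\{x,x'\})y^-(\min\{x,x'\})$ defines a bounded operator in $L^2$,
and a constant multiple of it is a right inverse. Thus the index is one.

Multiplication by $V-V^0$ is compact from $W^{2,2}$ to $L^2$, so the index
is also one for $V$. Restriction to a closed subspace of codimension one
lowers the index by one. The discrete case is identical.
\end{proof}

The next formulae belong to the classical calculus of differences
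(cf.~\cite{Norlund}).

\begin{lemma}
\label{lem:difference}
Let $g\in H^\infty(\HH)$.
\begin{enumerate}
\item[(i)] For $|\phi|<\pi$ there is a bounded linear operator
$\mathcal K_\phi$ in $H^\infty(\HH)$ such that $X=\mathcal K_\phi g$
satisfies $X(t+1)+e^{i\phi}X(t)=g(t)$.
\item[(ii)] For $\re t>1/2$, the function
\[
 g^\sharp(t)=\frac\pi2\int_\R\frac{g(t-\frac12+iy)}{\cosh^2\pi y}\,dy
\]
satisfies $\int_t^{t+1}g^\sharp=g(t)$. Moreover,
$|g^\sharp(t)-g(t)|\le C\|g\|_\infty/\re t$ for $\re t\ge1$.
\end{enumerate}
Both operations preserve bounded holomorphic dependence on a parameter.
\end{lemma}
\begin{proof}
(i) For $\re t>1/2$ put
\[
 X(t)=e^{-i\phi/2}\int_\R
 \frac{g(t-\frac12+iy)e^{\phi y}}{2\cosh\pi y}\,dy\,.
\]
The equation follows from the residue theorem for
$g(t+s)e^{-i\phi s}/(2i\sin\pi s)$ in the strip $|\re s|\le1/2$. The
equation itself then extends $X$ to a bounded holomorphic function in
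$\HH$.

(ii) Let $G'=g$ and apply the residue theorem to
$\pi G(t+s)/(2i\sin^2\pi s)$ in the same strip. This gives the identity.
The weight in the definition of $g^\sharp$ has integral one, so the bound
follows from Cauchy's estimate $|g'(t)|\le\|g\|_\infty/\re t$.
\end{proof}

\section{Formal analysis of the perturbation}
\label{sec:formal}
This section is heuristic and is not used in the proofs.

Suppose that a system $y_{n+1}=A(p(n),z)y_n$ has two solutions of sizes
$\psi_n(z)$ and $1/\psi_n(z)$, and add a small number $w_n$ to the first
parameter of the $n$-th cell. To first order, the initial direction of
the decaying solution changes by an amount of the form
\begin{equation}
\label{eq:formal}
 \sum_nw_n\psi_n(z)^2\,.
\end{equation}
We want this sum to equal an arbitrary small holomorphic function.

For a periodic system, $\psi_n^2$ is the $n$-th power of one multiplier.
The sum then continues analytically throughout the region where that
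multiplier has modulus less than one, and this is too rigid. Instead we
arrange that
\[
 \psi_n^2\approx\mu^n\exp\bigl(\lambda(\xi)\zeta-\eta\xi\bigr)\,,\qquad
 \xi=hn\,,
\]
where $\zeta$ is a multiple of $z$. Since $|\lambda'|=1$ on the real axis,
the system is hyperbolic for $|\zeta|<\eta$.

On the other hand, the points $\lambda(\xi)$ run along a tight spiral, and
the monomial $\zeta^j$ is an average of the exponentials $e^{\nu\zeta}$
over the circle $|\nu|=j$, with weights of size about $e^{-j}$. Hence one
turn of the spiral should account for one block of Taylor coefficients,
with $w_n$ of size about $e^{-|\lambda(hn)|}$. The factor $\mu^n$ lets the
perturbation resonate with $\psi_n^2$ without resonating with $1$ or
$\psi_n^{-2}$. This is what keeps the higher order terms under control up
to $|\zeta|=1$.

\section{Uniform asymptotics of the unperturbed system}
\label{sec:riccati}
We diagonalize the system by solving a Riccati difference equation. For
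real Jacobi matrices, such equations were used in \cite{NPS} to obtain
asymptotics that are uniform in the spectral parameter. Here the discrete
variable is made complex, as in the complex WKB method for difference
equations \cite{BF}.

\begin{lemma}
\label{lem:riccati}
Let $M(t,z)\in SL(2,\C)$ be holomorphic for $t\in\HH$, $|z|<z_1$, and let
$\|M-\diag(\omega,\omega^{-1})\|\le\gamma$ there. If $\gamma$ is smaller
than an absolute constant, there are holomorphic functions
$X,\widetilde X,\ell$, all bounded by $C\gamma$, such that
\[
 T=(1-X\widetilde X)^{-1/2}
 \begin{pmatrix}1&\widetilde X\\ X&1\end{pmatrix}
\]
satisfies
\begin{equation}
\label{eq:diagonal}
 M(t,z)T(t,z)=T(t+1,z)
 \diag\bigl(\omega e^{\ell(t,z)/2},\,\omega^{-1}e^{-\ell(t,z)/2}\bigr)\,.
\end{equation}
\end{lemma}
\begin{proof}
The matrix $M(t)$ maps $(1,X(t))$ to a multiple of $(1,X(t+1))$ if
\begin{equation}
\label{eq:riccati}
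 X(t+1)\bigl(M_{11}+M_{12}X(t)\bigr)=M_{21}+M_{22}X(t)\,.
\end{equation}
Since $-\omega^{-2}=\omega$, this is the equation
$X(t+1)+\omega X(t)=\mathcal N(X)(t)$, where
\[
 \omega\,\mathcal N(X)(t)=M_{21}+(M_{22}-\omega^{-1})X(t)
 -\bigl(M_{11}-\omega+M_{12}X(t)\bigr)X(t+1)\,.
\]
On the unit ball of the bounded holomorphic functions of $(t,z)$, the map
$\mathcal K_{\pi/3}\mathcal N$ is bounded by $C\gamma$ and has Lipschitz
constant at most $C\gamma$. Its fixed point is $X$. Exchanging the two
coordinates and using $\mathcal K_{-\pi/3}$, we obtain $\widetilde X$.

The matrix $T(t+1)^{-1}M(t)T(t)$ is now diagonal, has determinant one,
and lies within $C\gamma$ of $\diag(\omega,\omega^{-1})$. This defines
$\ell$.
\end{proof}

Let $A$ be admissible. Define $\ell_0(p,z)$ near $(p^0,0)$ by
\[
 \mathcal D=2\cosh\Bigl(\frac{i\pi}3+\frac{\ell_0}2\Bigr)\,,\qquad
 \ell_0(p^0,0)=0\,.
\]
By (A1) and (A2), the map $p\mapsto(\ell_0(p,0),\partial_z\ell_0(p,0))$
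sends $p^0$ to the origin and has a local holomorphic inverse $P$. We set
\begin{equation}
\label{eq:background}
 p(t)=P\bigl(-\eta h,\ \varepsilon(ht)^{i\kappa}\bigr)\,,\qquad
 t\in\HH\,.
\end{equation}
Note that $|(ht)^{i\kappa}|\le e^{\pi\kappa/2}$ in $\HH$. We fix
$\varepsilon>0$ and $z_1>0$ so small that the following holds for all
small $h$. The points $(p(t),z)$, $|z|<z_1$, stay in a fixed compact
subset of the domain of $A$. Lemma~\ref{lem:riccati} applies to
$M(t,z)=A(p(t),z)$, with a small fixed $\gamma$. Finally, the matrix
\[
 B=T^{-1}\bigl(A^{-1}\partial_{p_1}A\bigr)(p(t),z)\,T
\]
satisfies
\begin{equation}
\label{eq:B}
 \|B\|\le C\,,\qquad |B_{21}|\ge C^{-1}\,.
\end{equation}
The last inequality is possible by (A3).

From now on we regard $T$ and $B$ as functions of the variables
\[
 \xi=ht\,,\qquad \zeta=\varepsilon z/h\,.
\]
For small $h$ they are defined when $\re\xi>0$ and $|\zeta|<41$.

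\begin{proposition}
\label{prop:wkb}
If $\xi_0$ is large and $h$ is small, there is a function $S(\xi,\zeta)$,
holomorphic for $\re\xi>\xi_0/2$, $|\zeta|<41$, such that
\begin{equation}
\label{eq:phase}
 S(\xi_0,\zeta)=\lambda(\xi_0)\zeta\,,\qquad
 \bigl|\partial_\xi S-\xi^{i\kappa}\zeta+\eta\bigr|\le\frac\eta4\,,
\end{equation}
and the matrices
\begin{equation}
\label{eq:Y}
 Y_n=T(hn,\zeta)\diag(\psi_n,\psi_n^{-1})\,,\qquad
 \psi_n=\omega^ne^{S(hn,\zeta)/2}\,,
\end{equation}
satisfy $Y_{n+1}=A(p(n),z)Y_n$ for $hn\ge\xi_0$. In the same domain,
$|\partial_\xi B_{21}/B_{21}|\le1/4$.
\end{proposition}
\begin{proof}
By Cauchy's estimate, the values of $T$ at $t$ and at $t+1$ differ by
$O(1/\re t)$. Hence (\ref{eq:diagonal}) gives
\[
 \mathcal D(p(t),z)=2\cosh\Bigl(\frac{i\pi}3+\frac{\ell(t,z)}2\Bigr)
 +O\Bigl(\frac1{\re t}\Bigr)\,.
\]
Together with (\ref{eq:background}) this yields
\[
 \ell(t,z)=\ell_0(p(t),z)+O\Bigl(\frac1{\re t}\Bigr)
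 =h\Bigl(-\eta+\xi^{i\kappa}\zeta+O\Bigl(h+\frac1{\re\xi}\Bigr)\Bigr)\,.
\]
By Lemma~\ref{lem:difference}(ii), the function $\ell^\sharp$ has the same
asymptotics. Define $S$ by $\partial_\xi S=h^{-1}\ell^\sharp(\xi/h,z)$ and
by its value at $\xi_0$. Then (\ref{eq:phase}) holds, and
$S(\xi+h,\zeta)-S(\xi,\zeta)=\ell(t,z)$. The recurrence for $Y_n$ is
therefore (\ref{eq:diagonal}). The last assertion follows from
(\ref{eq:B}) and Cauchy's estimate in the half-plane $\re\xi>0$.
\end{proof}

\section{Resonant perturbations with prescribed effect}
\label{sec:resonant}
We now make the sum (\ref{eq:formal}) equal to a given function, up to
small errors. The first lemma replaces a weight that depends on $\zeta$
by one that does not. As in \cite{Neishtadt}, an exponentially small
remainder is obtained by taking a number of steps proportional to the
large parameter.

In the next two lemmas $\oint$ is taken over the circle $|s|=2r$, and
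$\|W\|_1=\oint|W||ds|$.

\begin{lemma}
\label{lem:division}
Let $r\ge1$. Let $\Phi(s,\zeta)$ be holomorphic and without zeros near the
set $|s|\le3r$, $|\zeta|\le40$, with $\Phi(0,\zeta)=1$. Suppose that
$\sigma=\partial_s\Phi/\Phi$ satisfies $|\sigma-e^{i\vartheta}\zeta|\le1$
on this set, for a real constant $\vartheta$. Then for every $\varphi$
holomorphic near $|\zeta|\le40$ there is a continuous function $W$ on the
circle $|s|=2r$, depending linearly on $\varphi$, such that
$\|W\|_1\le4|\varphi|_{40}$ and
\[
 \Bigl|\oint W(s)\Phi(s,\zeta)\,ds-\varphi(\zeta)\Bigr|
 \le2e^{-r}|\varphi|_{40}\,,\qquad|\zeta|\le1\,.
\]
\end{lemma}
\begin{proof}
By Rouch\'e's theorem, $\sigma(s,\cdot)$ has exactly one zero $\zeta(s)$
in $|\zeta|<40$. It is simple and depends holomorphically on $s$. Define
\[
 F_0=\frac{\varphi(\zeta)}{2\pi is}\,,\qquad
 Q_j=\frac{F_j(s,\zeta)-F_j(s,\zeta(s))}{\sigma(s,\zeta)}\,,\qquad
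 F_{j+1}=-\partial_sQ_j\,.
\]
These functions are holomorphic for $s\ne0$. Since
$\sigma\Phi=\partial_s\Phi$, integration by parts gives
\[
 \oint F_j\Phi\,ds=\oint F_j(s,\zeta(s))\Phi\,ds+\oint F_{j+1}\Phi\,ds\,.
\]
For $j=0$ the left-hand side equals $\varphi(\zeta)$.

Put $K=\lceil5r\rceil\le6r$. Let $N_j$ be the maximum of $|F_j|$ on the
set
\[
 \bigl||s|-2r\bigr|\le r(1-j/K)\,,\qquad|\zeta|\le40\,.
\]
We have $|\sigma|\ge39$ for $|\zeta|=40$, so $|Q_j|\le2N_j/39$ on this set
by the maximum principle. Cauchy's estimate in $s$ then gives
\[
 N_{j+1}\le\frac Kr\cdot\frac2{39}N_j\le e^{-1}N_j\quad(j<K)\,,\qquad
 N_0=\frac{|\varphi|_{40}}{2\pi r}\,.
\]
Take $W(s)=\sum_{j<K}F_j(s,\zeta(s))$. The bound for $\|W\|_1$ follows.
For $|\zeta|\le1$ we have $|\sigma|\le2$, so $|\Phi|\le e^{4r}$ on the
circle. The remainder $\oint F_K\Phi\,ds$ is therefore at most
$2e^{-5r+4r}|\varphi|_{40}$ in modulus.
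\end{proof}

The second lemma turns the contour integral into a sum over integers. At
the same time it removes the two non-resonant frequencies.

\begin{lemma}
\label{lem:quadrature}
Let $a\ge1$, $r=400a$, $0<h\le10^{-5}$, and $\xi_*\in\R$. Put
$s_n=hn-\xi_*$ and $I=\{n\in\Z:0\le s_n<a\}$. For every continuous $W$ on
$|s|=2r$ there are numbers $w_n$, $n\in I$, depending linearly on $W$,
such that $\sum|w_n|\le e^{88000a}\|W\|_1$ and
\[
 \Bigl|\sum_{n\in I}w_n\mu^{jn}F(s_n)-\delta_{j1}\oint WF\,ds\Bigr|
 \le e^{-21r}\|W\|_1\max_{|s|\le10r}|F(s)|
\]
for $j=-1,0,1$ and all $F$ holomorphic near $|s|\le10r$.
\end{lemma}
\begin{proof}
Let $q=\lceil21r\rceil\le8800a$. In each residue class modulo $3$ choose
$q+1$ elements of $I$ in arithmetic progression, starting with the
smallest one, so that the nodes $s_n$ have spacing between $a/2q$ and
$a/2q+3h$. They fit into $[0,a)$ because $3h(q+1)<a/2$.

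Let $l_n$ be the fundamental Lagrange polynomial of the node $s_n$ within
its class. Put
\[
 w_n=\tfrac13\mu^{-n}\oint Wl_n\,ds
\]
at the chosen elements, and $w_n=0$ at the others. On the circle
$|s|=2r$, the sum of $|l_n(s)|$ over one class is at most
\[
 \frac{2^q(3r)^q}{q!\,(a/2q)^q}\le\Bigl(\frac{12er}a\Bigr)^q\le e^{10q}\,.
\]
This gives the first bound.

Let $P_bF$ interpolate $F$ at the nodes of the class $b$. Since
$\mu^3=1$,
\[
 \sum_{n\in I}w_n\mu^{jn}F(s_n)
 =\frac13\sum_{b=0}^2\mu^{(j-1)b}\oint W\,P_bF\,ds\,.
\]
Hermite's formula for the remainder gives, for $|s|=2r$,
\[
 |F(s)-P_bF(s)|\le\frac{10r}{8r}\Bigl(\frac{3r}{9r}\Bigr)^{q+1}\max|F|
 \le e^{-21r}\max|F|\,.
\]
It remains to note that $\frac13\sum_b\mu^{(j-1)b}=\delta_{j1}$ for
$j=-1,0,1$.
\end{proof}

Assume $\xi_0\ge\kappa^2$, and divide the half-line into blocks by putting
\[
 \xi_k=(1+\kappa^{-2})^k\xi_0\,,\qquad
 a_k=\xi_{k+1}-\xi_k=\xi_k/\kappa^2\,,\qquad
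 I_k=\{n:\xi_k\le hn<\xi_{k+1}\}\,.
\]
Let $\lambda_k=\lambda(\xi_k)$ and $\tau_k=|\lambda_k|$. Then
\begin{equation}
\label{eq:sizes}
 \frac\kappa2\,a_k\le\tau_k\le\kappa a_k\,,\qquad
 |S(\xi_k,\zeta)-\lambda_k\zeta|\le a_k\,,
\end{equation}
the second inequality being a consequence of (\ref{eq:phase}). Denote by
$\mathcal B$ the Banach space of bounded holomorphic functions in the unit
disc, with the norm
\[
 \|u\|=\sup_{|\zeta|<1}e^{\tau_0(1-|\zeta|)}|u(\zeta)|\,.
\]
The weight makes the constants below independent of $\xi_0$.

\begin{lemma}
\label{lem:spiral}
For every $u\in\mathcal B$ there are entire functions $f_k$, $k\ge0$,
depending linearly on $u$, such that $\sum_kf_k(\zeta)=u(\zeta)$ for
$|\zeta|<1$ and
\begin{equation}
\label{eq:pieces}
 |f_k(\zeta)e^{-\lambda_k\zeta}|\le
 C\|u\|\,e^{-\tau_k+(9+8|\zeta|)a_k}\,,\qquad\zeta\in\C\,.
\end{equation}
\end{lemma}
\begin{proof}
For $|\nu|\ge\tau_0$, let $\xi(\nu)$ be the least real
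$\xi\ge|1+i\kappa||\nu|$ with $\lambda(\xi)/\nu>0$. Then
$\xi(\nu)\ge\xi_0$. Since $\arg\lambda(\xi)=\kappa\log\xi+\text{const}$,
we have
\[
 |\lambda(\xi)-\nu|\le|\lambda(\xi)|\bigl(1-e^{-2\pi/\kappa}\bigr)
 \le2\pi\xi/\kappa^2\,,\qquad\xi=\xi(\nu)\,.
\]
The Borel sets $\Sigma_k=\{\nu:\xi_k\le\xi(\nu)<\xi_{k+1}\}$ partition the
region $|\nu|\ge\tau_0$. As $|\lambda'|=1$ on the positive axis,
\begin{equation}
\label{eq:near}
 |\nu-\lambda_k|\le8a_k\,,\qquad\nu\in\Sigma_k\,.
\end{equation}

Write $u=\sum u_j\zeta^j$ and $\rho_j=\max\{j,\tau_0\}$. Apply Cauchy's
estimate on the circle $|\zeta|=j/\rho_j$, understood as a limit when this
radius is $0$ or $1$. With Stirling's formula it gives
\begin{equation}
\label{eq:coefficients}
 |u_j|\,j!\,\rho_j^{-j}\le e\sqrt{j+1}\,e^{-\rho_j}\|u\|\,.
\end{equation}
Define
\[
 f_k(\zeta)=\sum_{j\ge0}\frac{u_j\,j!}{2\pi i}
 \int_{\{|\nu|=\rho_j\}\cap\Sigma_k}\frac{e^{\nu\zeta}}{\nu^{j+1}}\,d\nu\,.
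\]
By (\ref{eq:coefficients}), the double series in $j$ and $k$ converges
absolutely for $|\zeta|<1$. Summing first in $k$, we get $u(\zeta)$.

By (\ref{eq:near}), only indices with $|\rho_j-\tau_k|\le8a_k$ contribute
to $f_k$, and these satisfy $j\le2\tau_k$. Thus (\ref{eq:pieces}) follows
from (\ref{eq:near}), (\ref{eq:coefficients}), and
$\tau_k^{3/2}\le Ce^{a_k}$.
\end{proof}

Consider now the perturbed system
\begin{equation}
\label{eq:perturbed}
 y_{n+1}=A\bigl(p(n)+w_ne_1,z\bigr)y_n\,.
\end{equation}
The substitution $y_n=Y_nc_n$ transforms it into $c_{n+1}=(I+N_n)c_n$,
where
\begin{equation}
\label{eq:N}
 N_n=\diag(\psi_n^{-1},\psi_n)\bigl(w_nB(hn,\zeta)+O(|w_n|^2)\bigr)
 \diag(\psi_n,\psi_n^{-1})\,.
\end{equation}
Let $G_k$ be the product of the matrices $I+N_n$ over $n\in I_k$, with
larger indices to the left.

\begin{proposition}
\label{prop:blocks}
Let $\xi_0$ be large and $h$ small. There is a sequence $\{w_n\}$,
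independent of $\zeta$ and linear in $u\in\mathcal B$, such that for
$\|u\|\le1$ and all $k\ge0$
\begin{gather}
\label{eq:w}
 \sum_{n\in I_k}|w_n|\le Ce^{-0.98\tau_k}\,,\\
\label{eq:G}
 G_k=L(f_k)+O\bigl(e^{-\tau_k(1-|\zeta|)-69a_k}\bigr)\,,\qquad
 |\zeta|\le1\,.
\end{gather}
\end{proposition}
\begin{proof}
Fix $k$ and put $r=400a_k$. Define
\[
 E(s,\zeta)=e^{S(\xi_k+s,\zeta)-S(\xi_k,\zeta)}\,,\qquad
 \Phi=\frac{B_{21}(\xi_k+s,\zeta)}{B_{21}(\xi_k,\zeta)}\,E\,,\qquad
 \varphi=\frac{f_k(\zeta)e^{-S(\xi_k,\zeta)}}{B_{21}(\xi_k,\zeta)}\,.
\]
If $|s|\le10r$, then $|s|/\xi_k\le4000\kappa^{-2}$, and so
$|(\xi_k+s)^{i\kappa}-\xi_k^{i\kappa}|\le10^{-3}$. By
Proposition~\ref{prop:wkb}, $\Phi$ satisfies the hypotheses of
Lemma~\ref{lem:division} with $e^{i\vartheta}=\xi_k^{i\kappa}$. For the
same reason,
\begin{equation}
\label{eq:growth}
 |E|^{\pm1}\le e^{2|s|}\,,\quad|\Phi|\le e^{2|s|}\,,\qquad
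 |s|\le10r\,,\ |\zeta|\le1\,.
\end{equation}
From (\ref{eq:B}), (\ref{eq:sizes}), and (\ref{eq:pieces}) we obtain
\[
 |\varphi|_{40}\le Ce^{-\tau_k+330a_k}\,.
\]
Take $W$ from Lemma~\ref{lem:division}. Then take $w_n$, $n\in I_k$, from
Lemma~\ref{lem:quadrature} with $\xi_*=\xi_k$ and $a=a_k$. Since
$10^5a_k\le0.02\tau_k$, we get (\ref{eq:w}). In particular, all $w_n$ are
small when $\xi_0$ is large, so (\ref{eq:perturbed}) and (\ref{eq:N}) are
meaningful.

Let $|\zeta|\le1$ and
$\Lambda=\diag(e^{S(\xi_k,\zeta)/2},e^{-S(\xi_k,\zeta)/2})$. By
(\ref{eq:N}), (\ref{eq:w}), and (\ref{eq:growth}),
\[
 \sum_{n\in I_k}\|\Lambda N_n\Lambda^{-1}\|\le
 Ce^{2a_k}\sum_{n\in I_k}|w_n|\le Ce^{-0.9\tau_k}\,.
\]
Expanding the product, we find
\[
 \Lambda G_k\Lambda^{-1}=I+\sum_{n\in I_k}w_n
 \begin{pmatrix}B_{11}&\mu^{-n}B_{12}E^{-1}\\
 \mu^nB_{21}E&B_{22}\end{pmatrix}+O(e^{-1.8\tau_k})\,,
\]
where $B$ is evaluated at $hn=\xi_k+s_n$ and $E$ at $s_n$.

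By (\ref{eq:B}) and (\ref{eq:growth}), the four functions of $s$ in this
matrix are bounded by $Ce^{20r}$ for $|s|\le10r$.
Lemma~\ref{lem:quadrature} shows that the diagonal sums and the upper
right sum are $O(e^{-r}|\varphi|_{40})$. By Lemmas~\ref{lem:quadrature}
and \ref{lem:division}, the lower left sum equals
$B_{21}(\xi_k,\zeta)\varphi(\zeta)$ up to an error of the same order.
Consequently
\[
 \Lambda G_k\Lambda^{-1}=L\bigl(f_ke^{-S(\xi_k,\zeta)}\bigr)
 +O(e^{-\tau_k-70a_k})\,.
\]
Undoing the conjugation multiplies the error by at most
$e^{|S(\xi_k,\zeta)|}\le e^{\tau_k|\zeta|+a_k}$. This proves
(\ref{eq:G}).
\end{proof}

\section{Uniformly decaying solutions}
\label{sec:decay}
The errors in (\ref{eq:G}) are small in the norm of $\mathcal B$, the
space from which $u$ was taken. This allows us to remove them.

\begin{theorem}
\label{thm:decay}
Let $A$ be admissible. There are a non-zero vector $v^*\in\C^2$ and
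numbers $\delta,R_0>0$ with the following property. Let $0<R<R_0$, and let
$v(z)$ be holomorphic for $|z|<R$, with $|v(z)-v^*|\le\delta$. Then there
are a bounded sequence $\{p^{(n)}\}_{n\ge0}$ in $\C^2$, an exponentially
decaying sequence $\{w_n\}_{n\ge0}$, and constants $c,C>0$, which may
depend on $R$, such that for all $|z|\le\eta R/4$:
\begin{enumerate}
\item[(i)] the solution of $y_{n+1}=A(p^{(n)}+w_ne_1,z)y_n$ with
$y_0=v(z)$ satisfies $|y_n|\le Ce^{-cn}$;
\item[(ii)] the system $y_{n+1}=A(p^{(n)},z)y_n$ has linearly independent
solutions $y^\pm$ with $|y_n^+||y_j^-|\le Ce^{-c(n-j)}$ for $n\ge j\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $h=\varepsilon R$, so that $\zeta=z/R$. We use the sequence
(\ref{eq:background}), start at $N=\lceil\xi_0/h\rceil$, and shift the
index at the end.

Let $\|u\|\le1$ and take $\{w_n\}$ from Proposition~\ref{prop:blocks}. Put
$U_k=\sum_{j<k}f_j$. For $|\zeta|\le1$, (\ref{eq:pieces}) gives
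$|f_j|\le Ce^{17a_j}$. Since $a_k\ge1+k\kappa^{-2}$, it follows that
$|U_k|+|U_{k+1}|\le Ce^{18a_k}$. Hence (\ref{eq:G}) implies
\[
 L(-U_{k+1})\,G_k\,L(U_k)=I+O\bigl(e^{-\tau_0(1-|\zeta|)-33a_k}\bigr)\,.
\]
The sum $\sum_ke^{-33a_k}$ tends to zero as $\xi_0\to\infty$. Thus the
ordered product of these matrices converges uniformly in $u$ and $\zeta$
to a matrix $\Pi(u,\zeta)$. We fix $\xi_0$, independently of $h$, so that
\begin{equation}
\label{eq:Pi}
 |\Pi_{ij}-\delta_{ij}|\le\tfrac1{10}\,e^{-\tau_0(1-|\zeta|)}\,.
\end{equation}
Since $U_0=0$ and $U_k\to u$, we have
\begin{equation}
\label{eq:limit}
 \lim_{k\to\infty}G_k\cdots G_0=L(u)\,\Pi\,,\qquad|\zeta|<1\,.
\end{equation}

Next we choose $v^*$ and $\delta$. As $h\to0$, the matrix $A(p(N),z)$
tends to $A^*=A(P(0,\varepsilon\xi_0^{i\kappa}),0)$ uniformly for
$|\zeta|<1$. Also $X(N+1,z)-X(N,z)=O(1/N)$. By (\ref{eq:riccati}), every
limit point of $X(N,z)$ is a root of
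\[
 X(A^*_{11}+A^*_{12}X)=A^*_{21}+A^*_{22}X
\]
in the unit disc. Because $\gamma$ is small, there is exactly one such
root $X^*$. So $X(N,z)\to X^*$ uniformly for $|\zeta|<1$.

Put $v^*=(1,X^*)$. For $y_N=v=(v_1,v_2)$, the vector $c_N=Y_N^{-1}v$ is a
bounded multiple of $(1,g)$, where
\[
 g=\psi_N^2\,\frac{v_2-X(N,z)v_1}{v_1-\widetilde X(N,z)v_2}\,.
\]
Here $|\psi_N^2|\le Ce^{\tau_0}$, and $\xi_0$ is already fixed. We may
therefore choose $\delta$ and $R_0$ so that $\|g\|\le1/10$ for all $R<R_0$
and all $v$ in the statement.

By (\ref{eq:limit}), the second component of $G_k\cdots G_0c_N$ tends to
zero provided that
\begin{equation}
\label{eq:fixed}
 u=\mathcal T(u):=-\frac{\Pi_{21}+\Pi_{22}\,g}{\Pi_{11}+\Pi_{12}\,g}\,.
\end{equation}
It follows from (\ref{eq:Pi}) that $\|\mathcal T(u)\|\le0.21/0.89<1/4$
whenever $\|u\|\le1$. For each $\zeta$, the value $\mathcal T(u)(\zeta)$
is holomorphic along complex lines in the open unit ball of $\mathcal B$.
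Indeed, $w_n$ and $f_k$ are linear in $u$, and the product converges
uniformly. Cauchy's estimate shows that $\mathcal T$ has Lipschitz
constant at most $1/3$ on the ball $\|u\|\le1/4$. Hence (\ref{eq:fixed})
has a solution $u$. We fix it and the corresponding sequence $\{w_n\}$.

Finally, let $|\zeta|\le\eta/4$. From here on constants may depend on
$\xi_0$ and $h$. By (\ref{eq:phase}),
\[
 -\tfrac32\eta\le\re\partial_\xi S\le-\tfrac12\eta\,,\qquad\xi\ge\xi_0\,.
\]
Thus
\begin{equation}
\label{eq:psi}
 e^{-3\eta h(n-j)/4}\le|\psi_n/\psi_j|\le e^{-\eta h(n-j)/4}\,,\qquad
 n\ge j\ge N\,.
\end{equation}
Since $T$ is bounded, the columns of $Y_n$ satisfy (ii).

For $n\in I_k$ we have $\eta hn\le a_k\le2\tau_k/\kappa$. Therefore
(\ref{eq:N}), (\ref{eq:w}), and (\ref{eq:psi}) give
$\sum_{n\in I_k}\|N_n\|\le Ce^{-\tau_k/2}$. So the whole sequence $c_n$
converges, and its distance from the limit is $O(e^{-\tau_k/2})$ for
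$n\in I_k$. By (\ref{eq:fixed}), the second component of the limit is
zero. Using (\ref{eq:Y}) and (\ref{eq:psi}), we conclude that
\[
 |y_n|\le C\bigl(|\psi_n|+e^{-\tau_k/2}|\psi_n|^{-1}\bigr)
 \le Ce^{-\eta hn/4}\,,\qquad n\in I_k\,.
\]
This is (i). The exponential decay of $w_n$ follows from (\ref{eq:w}).
\end{proof}

\section{Filled components}
\label{sec:filled}
We return to the operators $H$ and $J$. The Cauchy data of a solution are
$(y(0),y'(0))$ in the continuous case and $(y_1,y_0)$ in the discrete
case.

\begin{theorem}
\label{thm:data}
Let $v^0$ be a $\C^2$-valued function, holomorphic near $z_0\in\C$, with
$v^0(z_0)\ne0$. There are a potential $V\in C_b^\infty([0,\infty))$,
constant near $x=0$, an open disc $D$ centered at $z_0$, and constants
$c,C>0$ such that, for every $z\in D$:
\begin{enumerate}
\item[(i)] $H-z$ is Fredholm of index zero;
\item[(ii)] the solution of $-y''+Vy=zy$ with Cauchy data $v^0(z)$
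satisfies $|y(x)|+|y'(x)|\le Ce^{-cx}$.
\end{enumerate}
The same holds for $J$, with a bounded sequence $\{V_n\}$ and the estimate
$|y_n|\le Ce^{-cn}$.
\end{theorem}
\begin{proof}
Adding a constant to the potential, we may assume $z_0=0$. Take the
admissible cell of the Appendix, and let $v^*,\delta,R_0$ be given by
Theorem~\ref{thm:decay}. As shown in the Appendix, there is a finite
initial piece of potential, with transfer matrix $A_{in}(z)$, and a number
$\alpha\ne0$ such that
\[
 |\alpha A_{in}(0)v^0(0)-v^*|<\delta\,.
\]
For small $R$, Theorem~\ref{thm:decay} applies to
$v(z)=\alpha A_{in}(z)v^0(z)$.

Let $V$ consist of the initial piece followed by the cells with parameters
$p^{(n)}+w_ne_1$. Define $V^0$ in the same way with parameters $p^{(n)}$.
Both potentials are bounded, in the continuous case together with all
their derivatives, and $V-V^0\to0$ at infinity. The transfer matrices over
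parts of a cell, or of the initial piece, are uniformly bounded. Hence
(ii) follows from Theorem~\ref{thm:decay}(i). Likewise
Theorem~\ref{thm:decay}(ii) gives (\ref{eq:dichotomy}), and (i) follows
from Lemma~\ref{lem:fredholm}.
\end{proof}

\begin{theorem}
\label{thm:filled}
Let $\mathcal C\subset\C$ be compact.
\begin{enumerate}
\item[(i)] There is $V\in C_b^\infty([0,\infty))$ such that $\mathcal C$
lies in a component of $\C\setminus\sigma_{ess}(H)$ all of whose points
are eigenvalues of $H$.
\item[(ii)] For every $d\ge1$, the same is true of $-\Delta+V$ in
$L^2(\R^d)$, with a suitable $V\in C_b^\infty(\R^d)$.
\item[(iii)] There is a bounded sequence $\{V_n\}$ for which $J$ has a
filled component. The same is true in $l^2(\Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:data} with $z_0=0$, taking $v^0=(0,1)$ for $H$ and
$v^0=(1,0)$ for $J$. We obtain an open disc $D$ of eigenvalues outside the
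essential spectrum. The spectrum is not discrete in the component
containing $D$, so this component is filled. Replacing $V(x)$ by
$s^2V(sx)$, $s>0$, replaces $D$ by $s^2D$. A large $s$ gives (i).

For the whole line, extend $V$ evenly and the eigenfunctions oddly. In
the discrete case put $V_0=0$. The direct sum of the two half-line maps of
Lemma~\ref{lem:fredholm} is Fredholm of index two. The operator on the
line, minus $z$, is its restriction to a subspace of codimension two, and
so is Fredholm of index zero. This proves (iii), and (ii) for $d=1$.

Let $d\ge2$, and let $V_1$ be the potential just found on $\R$, with a disc
$D\supset\mathcal C$. Choose a real $V_2\in C_b^\infty(\R^{d-1})$ such that
$0$ is a simple eigenvalue of $-\Delta+V_2$ and the rest of its spectrum
lies in $[b,\infty)$, where $b>\|V_1\|_\infty+\sup_{z\in D}|z|$. Such a
potential is obtained from a deep compactly supported well by adding a
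constant and dilating.

Put $V(x)=V_1(x_1)+V_2(x_2,\dots,x_d)$. The projection onto the transversal
ground state reduces $-\Delta+V$. On its range we recover the
one-dimensional operator. On its kernel, $-\Delta+V-z$ is the sum of a
self-adjoint operator bounded below by $b$ and an operator of norm less
than $b$. It is therefore invertible there for all $z\in D$.
\end{proof}

\begin{remark}
Taking $s$ small in the proof, we see that filled components occur for
potentials on $\R_+$ and on $\R$ that are arbitrarily small in any given
$C^k$ norm.
\end{remark}

\begin{remark}
The estimate in Theorem~\ref{thm:data}(ii) is uniform in $z$, so the
eigenfunctions $y(\cdot,z)$ form a holomorphic family in $W^{2,2}$. Thus
$H$ does not have the single-valued extension property. Differentiation
gives $(H-z)\partial_z^ky=k\,\partial_z^{k-1}y$, so there is an infinite
Jordan chain at each point of $D$.
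\end{remark}

On the resolvent set, the Weyl function of $H$ is $m(z)=y'(0)/y(0)$, where
$y$ is the square integrable solution. For $J$ it is $m(z)=-y_1/y_0$.

\begin{corollary}
\label{cor:weyl}
Let $f$ be holomorphic near $z_0\in\C$. There is
$V\in C_b^\infty([0,\infty))$ such that $z_0$ lies in the resolvent set of
$H$ and $m=f$ near $z_0$. The same holds for $J$ with a bounded sequence
$\{V_n\}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:data} with $v^0=(1,f)$ for $H$, and with
$v^0=(-f,1)$ for $J$. The square integrable solution is unique up to a
factor, and it does not satisfy the boundary condition. A Fredholm
operator of index zero with trivial kernel is invertible.
\end{proof}

We end with a comment on the inverse problem. The Borg--Marchenko theorem
holds for complex potentials \cite{BPW}, so a bounded potential is
determined by its Weyl function on the component of the resolvent set that
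contains a left half-plane. By Corollary~\ref{cor:weyl}, an arbitrary open
subset of the resolvent set does not suffice. For instance, our
construction gives a non-zero potential whose Weyl function coincides near
$z=-1$ with that of the zero potential.

\appendix
\begin{center}
\textbf{\Large Appendix}
\end{center}
\section{The discrete cell}
Take two consecutive sites with potential $-p_1$, $-p_2$. The transfer
matrix acting on $(y_n,y_{n-1})$ is
\[
 A(p,z)=\begin{pmatrix}z+p_2&-1\\1&0\end{pmatrix}
 \begin{pmatrix}z+p_1&-1\\1&0\end{pmatrix}\,,\qquad
 \mathcal D=(z+p_1)(z+p_2)-2\,.
\]
Condition (A1) holds at $p^0=(i\sqrt3,-i\sqrt3)$. The Jacobian in (A2)
equals $p_2-p_1$, which is not zero there. Furthermore,
\[
 A^{-1}\partial_{p_1}A=\begin{pmatrix}0&0\\-1&0\end{pmatrix}\,.
\]
Every eigenvector of this matrix is a multiple of $(0,1)$. That vector is
not an eigenvector of $A(p^0,0)$, because $A_{12}=-p_2\ne0$. This proves
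(A3).

For the initial piece, note that at $z=0$ one site maps $(v_1,v_2)$ to
$(qv_1-v_2,v_1)$, with $q\in\C$ arbitrary. Starting from any non-zero
vector, one site makes the first component non-zero. A second site then
produces any direction whose second component is non-zero, and such
directions are dense.

\section{The continuous cell}
Let $\chi_\beta\ge0$ be smooth, with compact support in $(0,\beta)$ and
integral one, where $0<\beta<1$. On the interval $[0,2]$ take the potential
\[
 p_1\chi_\beta(x)+p_2\chi_\beta(x-1)\,,
\]
and let $A_\beta(p,z)$ be its transfer matrix acting on $(y,y')$. The
Volterra equation for the solutions shows that, as $\beta\to0$, $A_\beta$
converges locally uniformly in $(p,z)$ to
\[
 A=F\,L(p_2)\,F\,L(p_1)\,,\qquad
 F=\begin{pmatrix}\mathsf c&\mathsf s\\-z\mathsf s&\mathsf c\end{pmatrix}\,,
 \quad\mathsf c=\cos\sqrt z\,,\quad\mathsf s=\frac{\sin\sqrt z}{\sqrt z}\,.
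\]
Multiplying the matrices, one finds
\[
 \mathcal D=(2\mathsf c+\mathsf sp_1)(2\mathsf c+\mathsf sp_2)-2\,,\qquad
 A_{12}=\mathsf s(2\mathsf c+\mathsf sp_2)\,.
\]
With $q_j=2+p_j$ this gives
\[
 \mathcal D(p,0)=q_1q_2-2\,,\qquad
 \partial_z\mathcal D(p,0)=-\tfrac13(q_1q_2+2q_1+2q_2)\,.
\]
Hence (A1) holds when $q_1,q_2$ are the roots of $q^2+\frac32q+3=0$. These
roots are distinct, which gives (A2). Also
\[
 A^{-1}\partial_{p_1}A=\begin{pmatrix}0&0\\1&0\end{pmatrix}\,,\qquad
 A_{12}(p^0,0)=q_2\ne0\,,
\]
so (A3) follows as in the discrete case.

A non-degenerate solution of the two holomorphic equations in (A1)
persists under small locally uniform perturbations, and (A2), (A3) are open
conditions. Therefore $A_\beta$ is admissible, at a nearby point $p^0$, for
a sufficiently small $\beta$. We fix such a $\beta$.

For the initial piece, note that at $z=0$ an interval of length $l$ with
zero potential maps $(v_1,v_2)$ to $(v_1+lv_2,v_2)$. For a non-zero vector,
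the first component of the image is non-zero for $l=1$ or for $l=2$. The
matrices $L(q)$, $q\in\C$, then produce every direction with non-zero first
component, and such directions are dense. Finally, $L(q)$ is approximated
by the transfer matrix of a narrow smooth bump with integral $q$.

\begin{thebibliography}{99}
\bibitem{AKV} A.~I. Aptekarev, V.~Kaliaguine, and W.~Van Assche.
Criterion for the resolvent set of nonsymmetric tridiagonal operators.
\emph{Proc. Amer. Math. Soc.} 123 (1995), 2423--2430.

\bibitem{Beck} B.~Beckermann. Complex Jacobi matrices.
\emph{J. Comput. Appl. Math.} 127 (2001), 17--65.

\bibitem{BK} B.~Beckermann and V.~Kaliaguine. The diagonal of the Pad\'e
table and the approximation of the Weyl function of second-order
difference operators. \emph{Constr. Approx.} 13 (1997), 481--510.

\bibitem{Boas} R.~P. Boas. \emph{Entire Functions}. Academic Press, 1954.

\bibitem{Bogli} S.~B\"ogli. Schr\"odinger operator with non-zero
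accumulation points of complex eigenvalues. \emph{Comm. Math. Phys.} 352
(2017), 629--639.

\bibitem{BPW} B.~M. Brown, R.~A. Peacock, and R.~Weikard. A local
Borg--Marchenko theorem for complex potentials. \emph{J. Comput. Appl.
Math.} 148 (2002), 115--131.

\bibitem{BF} V.~S. Buslaev and A.~A. Fedotov. The complex WKB method for
the Harper equation. \emph{St. Petersburg Math. J.} 6 (1995), 495--517.

\bibitem{CCL} S.~N. Chandler-Wilde, R.~Chonchaiya, and M.~Lindner.
Eigenvalue problem meets Sierpinski triangle: computing the spectrum of a
non-self-adjoint random operator. \emph{Oper. Matrices} 5 (2011),
633--648.

\bibitem{Coburn} L.~A. Coburn. Weyl's theorem for nonnormal operators.
\emph{Michigan Math. J.} 13 (1966), 285--288.

\bibitem{EE} D.~E. Edmunds and W.~D. Evans. \emph{Spectral Theory and
Differential Operators}. Oxford University Press, 1987.

\bibitem{GGK} I.~Gohberg, S.~Goldberg, and M.~A. Kaashoek. \emph{Classes
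of Linear Operators, Vol.~I}. Birkh\"auser, 1990.

\bibitem{Hansmann} M.~Hansmann. Prescribed spectral configurations under
rank-one perturbations. arXiv:2610.33630, 2026.

\bibitem{Leontev} A.~F. Leont'ev. \emph{Series of Exponentials} (in
Russian). Nauka, 1976.

\bibitem{NPS} S.~Naboko, I.~Pchelintseva, and L.~O. Silva. Discrete
spectrum in a critical coupling case of Jacobi matrices with spectral
phase transitions by uniform asymptotic analysis. \emph{J. Approx. Theory}
161 (2009), 314--336.

\bibitem{Neishtadt} A.~I. Neishtadt. The separation of motions in systems
with rapidly rotating phase. \emph{J. Appl. Math. Mech.} 48 (1984),
133--139.

\bibitem{NW} J.~von Neumann and E.~Wigner. \"Uber merkw\"urdige diskrete
Eigenwerte. \emph{Phys. Z.} 30 (1929), 465--467.

\bibitem{Norlund} N.~E. N\"orlund. \emph{Vorlesungen \"uber
Differenzenrechnung}. Springer, 1924.

\bibitem{Pavlov} B.~S. Pavlov. On a non-selfadjoint Schr\"odinger
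operator~II (in Russian). \emph{Probl. Mat. Fiz.} 2 (1967), 133--157.

\bibitem{RB} F.~S. Rofe-Beketov. The spectrum of non-selfadjoint
differential operators with periodic coefficients. \emph{Soviet Math.
Dokl.} 4 (1963), 1563--1566.
\end{thebibliography}
\end{document}
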